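\documentclass[final,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Asymptotically Optimal Neighborly Embeddings\\ from MDS Codes on Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedded manifold is $k$-neighborly if any $k$ of its points form the contact set of a supporting hyperplane. Perles asked for the least dimension $d(k,n)$ in which a $k$-neighborly $n$-manifold exists. Two constructions based on rank-metric codes are given, which show that $d(2,n)\le 3n+1$ and $d(k,n)\le(2k-1)n+2\sqrt{kn}+5k^3$. For $n$ a power of two, the first bound is exact, and the leading term of the second is exact for every fixed $k$ which is a power of two.
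\end{abstract}

\section{Introduction}
The moment curve $(x,x^2,\dots,x^{2k})$ in $\R^{2k}$ can be touched by a supporting hyperplane at any $k$ prescribed points and nowhere else. An embedded manifold with this property is called \emph{$k$-neighborly}. In 1982, Perles asked for the smallest dimension $d(k,n)$ of a Euclidean space which contains a $k$-neighborly manifold of dimension $n$, see \cite{KW} and \cite[Problem~4.29]{LR}.

A count of dimensions shows that about $kn$ coordinates are necessary. Topological obstructions can double this number. Vassiliev \cite{Vas} obtained the asymptotic lower bound $2kn-n$ for stably neighborly embeddings, and a theorem of Chisholm \cite{Chi} implies $d(k,n)\ge(2k-1)n+1$ whenever $k$ and $n$ are powers of two. To our knowledge, the best published upper bound for large $n$ is $2k(k-1)n$, due to Kalai and Wigderson \cite{KW}.

Our aim is to show that the topological bound gives the right answer in high dimension. We prove
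\[
d(2,n)\le 3n+1\qquad\text{and}\qquad d(k,n)\le(2k-1)n+2\sqrt{kn}+5k^3 .
\]
Let $n$ run through the powers of two. Then these bounds solve the problem of Perles exactly for $k=2$, and up to a factor $1+o(1)$ for each fixed $k$ which is a power of two. They also give $d(k,n)=(2+o(1))kn$ for arbitrary $k\to\infty$ with $k=o(\sqrt n)$. For the remaining parameters we do not claim optimality.

The starting point is a construction of Wachter-Zeh and Etzion \cite[Construction~1]{WE}. They obtain rank-metric codes in Ferrers diagrams by placing a maximum distance separable (MDS) code on every diagonal, so that the Hamming weight of the outermost non-zero diagonal bounds the rank from below. This idea goes back to Roth \cite{Roth} and appears independently in \cite{GR}. Chen et al.\ \cite{Chen} used it to bound the number of negative eigenvalues instead of the rank, and this is the version we need.

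The parity checks of such a code are quadratic forms, and about $2(k-1)n$ of them suffice to single out the affine span of any $k$ points. Functions of higher degree are needed inside that span. Since the span depends on about $kn$ parameters, appending generic functions would cost about $kn$ further coordinates. We instead add the functions of higher degree \emph{to} the parity checks, as small perturbations. The main observation is that a subspace leaves about as many parity checks unused as its Ferrers diagram has dots. This is also the number of parameters on which the subspace depends, so the perturbations supply almost all the conditions that are needed.

Several other ingredients are borrowed. Shrinking the domain, so that only limits supported at one point have to be excluded, is the method of Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite{BJJM} for regular maps; their small examples also mix quadrics with cubes. Weights with convex exponents are familiar from Viro's patchworking \cite{Viro}. The maximal isotropic ideals in the appendix come from Eisenbud and Levine \cite{EL}.

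Section~\ref{sec:prelim} fixes the notation and states the known bounds. Section~\ref{sec:mds} treats the matrix codes, and Section~\ref{sec:emb} turns them into a criterion for neighborliness. Section~\ref{sec:two} applies the criterion, first to $k=2$ and then to all $k$. The resulting bounds are compared with the lower bound in Section~\ref{sec:analysis}, and Section~\ref{sec:concl} lists open questions.

\section{Ferrers Diagrams and Neighborly Embeddings}\label{sec:prelim}
\subsection{Notations}
For integers $a\le b$, we write $[a,b]=\{a,\dots,b\}$. Coordinates, rows and columns are indexed from $0$. Let $P_j$ be the space of real polynomials of degree at most $j$ in $x_0,\dots,x_{n-1}$. A vector $u\in\R^n$ is identified with the linear form $\sum_iu_ix_i$. All finite-dimensional spaces carry fixed Euclidean norms. Sequences are indexed by $t$, and we pass to subsequences without changing the notation. Limits of subspaces are taken in the Grassmannian.

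For a real symmetric matrix or bilinear form $Y$, let $\nu(Y)$ be its number of negative eigenvalues. We use the following standard facts.
\begin{itemize}
\item[(F1)] $\nu(Y)$ is the least codimension of a subspace on which $Y$ is positive semidefinite. Each set $\{Y:\nu(Y)\le c\}$ is closed.
\item[(F2)] If $Y$ vanishes on $W\times W$, then the image of $W$ modulo $\ker Y$ has dimension at most $\nu(Y)$.
\item[(F3)] A semialgebraic map does not increase dimension, and the dimension of its domain is at most that of its image plus the largest dimension of a fiber \cite{BCR}.
\end{itemize}

\subsection{Ferrers Diagrams of Subspaces}
Let $L\subseteq\R^n$ have codimension $r$. The last non-zero entries of the non-zero vectors of $L^\perp$ occur in exactly $r$ positions $q_0<\dots<q_{r-1}$, the \emph{pivots} of $L$.

\begin{example}
For $n=6$ and pivots $1,3,5$, the space $L^\perp$ has a unique basis of the form
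\[
\begin{pmatrix}
\bullet&1&0&0&0&0\\
\bullet&0&\bullet&1&0&0\\
\bullet&0&\bullet&0&\bullet&1
\end{pmatrix},
\]
where the six dots are arbitrary real numbers.
\end{example}

\begin{definition}[Ferrers Diagram of a Subspace, see {\cite{ES}}]
The Ferrers diagram $\cF$ of $L$ has $q_a-a$ dots in row $a$, for $a\in[0,r-1]$. Its number of dots is denoted by $|\cF|$. For $w\ge0$, let $c_w(L)$ be the number of pivots which are at most $w$.
\end{definition}

The subspaces with given pivots form a cell of dimension $|\cF|\le\sum_aq_a$. Further, $c_w(L)$ is the dimension of the space of vectors in $L^\perp$ supported on $[0,w]$. Hence, if $L_t\to L$, then $c_w(L_t)\le c_w(L)$ for large $t$.

\subsection{Neighborly Embeddings}
\begin{definition}[Neighborly Embedding]
An embedding of a manifold $M$ in $\R^d$ is $k$-neighborly if for every set $X$ of $k$ points of $M$, some affine function on $\R^d$ is zero on $X$ and positive on $M\setminus X$. The least $d$ for which some $n$-manifold has a smooth $k$-neighborly embedding in $\R^d$ is denoted by $d(k,n)$.
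\end{definition}

Our manifold is always a cube $Q_\varepsilon=(-\varepsilon,\varepsilon)^n$. A space $V\supseteq P_1$ of polynomials is called \emph{$k$-neighborly on $Q_\varepsilon$} if for every set $X$ of $k$ points of $Q_\varepsilon$, some $f\in V$ is zero on $X$ and positive on $Q_\varepsilon\setminus X$. In this case, extend $1,x_0,\dots,x_{n-1}$ to a basis of $V$. The non-constant basis elements define a smooth $k$-neighborly embedding of the cube, so $d(k,n)\le\dim V-1$.

\subsection{Known Results and Problem Statement}
\begin{theorem}[Upper Bound {\cite{KW}}]\label{thm:KW}
For $k\ge2$, we have $d(k,n)\le2k(k-1)n$.
\end{theorem}

Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. A continuous map $\R^n\to\R^N$ is \emph{$m$-regular} if it sends any $m$ distinct points to linearly independent vectors.

\begin{theorem}[Lower Bound for Regular Maps {\cite{Chi}}, see also {\cite{BCCLZ}}]\label{thm:Chi}
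If $n$ is a power of two and an $m$-regular map $\R^n\to\R^N$ exists, then $N\ge n(m-\alpha(m))+\alpha(m)$.
\end{theorem}

This applies to our problem by a standard argument. Let $g$ be a $k$-neighborly embedding, restricted to a chart. Suppose that $\sum_i\gamma_i\,(1,g(y_i))=0$ is a non-trivial relation among $2k+1$ distinct points. After a change of sign, at most $k$ of the $\gamma_i$ are negative, and at least one is positive. Choose a $k$-set $X$ which contains all $y_i$ with $\gamma_i<0$ and none with $\gamma_i>0$. Applying the affine function of $X$ to the relation gives a contradiction. Thus $(1,g)$ is $(2k+1)$-regular, and since $\alpha(2k+1)=\alpha(k)+1$,
\begin{equation}\label{eq:lower}
d(k,n)\ge(2k-\alpha(k))\,n+\alpha(k)\qquad\text{if $n$ is a power of two.}
\end{equation}

\begin{problem}[Perles]
Determine $d(k,n)$. In particular, are there embeddings which attain \eqref{eq:lower}, exactly or asymptotically?
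\end{problem}

\section{Matrix Codes based on MDS Codes}\label{sec:mds}
In this section, $1\le r\le n$. We build a space of symmetric $n\times n$ matrices whose non-zero elements have more than $r$ negative eigenvalues. A small case shows the idea.

\begin{example}\label{ex:four}
Let $n=4$ and $r=1$. On the upper half of each anti-diagonal, require the entries to sum to zero. This leaves the matrices
\[
Y=\begin{pmatrix}
0&0&-a&-b\\
0&a&b&-c\\
-a&b&c&0\\
-b&-c&0&0
\end{pmatrix}.
\]
Multiplying $Y_{ij}$ by $\theta^{i+j-w}$, with $\theta>0$, does not change $\nu(Y)$. By letting $\theta\to0$ or $\theta\to\infty$, we can isolate the first or the last non-zero anti-diagonal. A mirrored pair of non-zero entries on it contributes one negative eigenvalue, whereas its central entry contributes one only if it is negative. Indeed, $(a,b,c)=(1,0,0)$ gives $\nu(Y)=1$.

One more check, $a+c=0$, repairs this. If $a\ne0$, then an outermost anti-diagonal has a pair and a negative center. If $a=c=0$ and $b\neq0$, then there are two pairs. In both cases, $\nu(Y)\ge2$.
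\end{example}

For larger $n$, the centers of the inner anti-diagonals interfere. We therefore introduce weights under which \emph{every} anti-diagonal behaves like an outermost one.

\begin{definition}[Diagonals and Parity Checks]
Let $Z$ be a symmetric $n\times n$ matrix and let $w\in[0,2n-2]$. The \emph{diagonal} $Z^{[w]}$ is obtained from $Z$ by setting all entries with $i+j\ne w$ to zero. Its \emph{weight} $\wt(Z^{[w]})$ is the number of its non-zero entries with $i\le j$. Its \emph{center} is $Z_{w/2,w/2}$ if $w$ is even and $0$ otherwise. For $a\in[0,r-1]$ and $B\subseteq[0,2n-2]$, let
\[
\sigma_{a,w}(Z)=\sum_{i+j=w,\ i\le j}i^a\,Z_{ij},\qquad \tr_B(Z)=\sum_{i:\,2i\in B}Z_{ii},
\]
where $0^0=1$.
\end{definition}

As in the example,
\begin{equation}\label{eq:weight}
\nu(Z^{[w]})=\begin{cases}\wt(Z^{[w]})-1&\text{if the center is positive,}\\ \wt(Z^{[w]})&\text{otherwise.}\end{cases}
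\end{equation}
For fixed $w$, the checks $\sigma_{a,w}$ form a Vandermonde matrix. They define an MDS code whose non-zero words have weight at least $r+1$. Together with \eqref{eq:weight}, this gives:
\begin{itemize}
\item[(F4)] If $\sigma_{a,w}(Z)=0$ for all $a\in[0,r-1]$ and $\nu(Z^{[w]})\le r$, then $Z^{[w]}$ is zero or has a positive center.
\end{itemize}

\begin{construction}[Based on MDS Codes]\label{con:code}
For $0<\tau<1$ and a symmetric matrix $Y$, define $\widehat Y$ by $\widehat Y_{ij}=\tau^{-(i+j)^2}Y_{ij}$. Let $\cC_\tau(n,r)$ be the space of all symmetric $n\times n$ matrices $Y$ which satisfy the $r(2n-1)+1$ parity checks
\[
\sigma_{a,w}(\widehat Y)=0\quad(a\in[0,r-1],\ w\in[0,2n-2]),\qquad\tr(\widehat Y)=0 .
\]
\end{construction}

\begin{lemma}[Separation of the Diagonals]\label{lem:sep}
Let $\tau_t\to0$, let $L_t\to L$ be subspaces of codimension $r$, and let $Y_t$ be positive semidefinite on $L_t$. Assume that the matrices $\widehat Y_t$, formed with $\tau_t$, converge to $Z$. Then $\nu(Z^{[w]})\le c_w(L)\le r$ for all $w$.
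\end{lemma}
\begin{IEEEproof}
Fix $w$, and let $\Delta_t$ multiply the $i$-th coordinate by $\tau_t^{2wi}$. The matrix $\tau_t^{w^2}\Delta_t^{-1}Y_t\Delta_t^{-1}$ is positive semidefinite on $\Delta_tL_t$. Its entries are $\tau_t^{(i+j-w)^2}(\widehat Y_t)_{ij}$, so it converges to $Z^{[w]}$.

Let $\pi$ be the projection onto the coordinates of index at most $w$. Then $\pi(L)$ has codimension $c_w(L)$ in $\pi(\R^n)$. Choose $L'\subseteq L$ which is mapped isomorphically onto $\pi(L)$, and choose $L'_t\subseteq L_t$ with $L'_t\to L'$. There is a constant $C$ such that, for large $t$,
\[
\|u-\pi u\|\le C\,\|\pi u\|\qquad\text{for all }u\in L'_t .
\]
The factors $\tau_t^{2wi}$ do not increase with $i$. Hence the same inequality holds on $\Delta_tL'_t$, and also on a subsequential limit $L''$ of these spaces. In particular, $\dim\pi(L'')=\dim L''=\dim\pi(L)$.

The form $Z^{[w]}$ is positive semidefinite on $L''$, and its value at $u$ depends only on $\pi u$. It is therefore positive semidefinite on $\pi(L'')+\ker\pi$, which has codimension $c_w(L)$ in $\R^n$.
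\end{IEEEproof}

\begin{lemma}[Properties of Construction~\ref{con:code}]\label{lem:code}
If $\tau$ is sufficiently small, then $\nu(Y)>r$ for every non-zero $Y\in\cC_\tau(n,r)$.
\end{lemma}
\begin{IEEEproof}
Otherwise, there are $\tau_t\to0$ and $Y_t\in\cC_{\tau_t}(n,r)$ with $\nu(Y_t)\le r$ and $\|\widehat Y_t\|=1$. By (F1) and compactness, Lemma~\ref{lem:sep} applies to a subsequence. The limit $Z$ is non-zero and has trace zero. By (F4), each of its non-zero diagonals has a positive center, a contradiction.
\end{IEEEproof}

We next allow non-zero syndromes. For an integer $b\in[1,n]$, let $\cB_b$ be the partition of $[0,2n-2]$ into $\lceil n/b\rceil$ consecutive intervals, all of length $b$ except the last. The following lemma shows that the array of suitably scaled syndromes must vanish, in the limit, on a diagram which is almost as large as $\cF$.

\begin{lemma}[Zeros on a Ferrers Diagram]\label{lem:ferrers}
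Let $L$ have pivots $q_0<\dots<q_{r-1}$, and let $\eta_t\to0$ be positive. Let $Z_t$ be symmetric matrices such that, for all $a$, all $w$ and all $B\in\cB_b$,
\[
\nu(Z_t^{[w]})\le c_w(L),\qquad\tr_B(Z_t)=0,\qquad\eta_t^{a}\,\sigma_{a,w}(Z_t)\to\Lambda_{a,w}\in\R .
\]
Then $\Lambda_{a,w}=0$ whenever $w<b\lfloor q_a/b\rfloor$. There are at least $|\cF|-r(b-1)$ such pairs $(a,w)$.
\end{lemma}
\begin{IEEEproof}
Fix such a pair, and let $B\in\cB_b$ contain $w$. Every $v\in B$ satisfies $v<q_a$, so $\nu(Z_t^{[v]})\le a$. The first $a$ checks $\sigma_{0,v}(Z_t),\dots,\sigma_{a-1,v}(Z_t)$ are $O(\eta_t^{1-a})$. By the Vandermonde property, a diagonal of weight at most $a$ is bounded by a constant times the norm of its first $a$ checks. For $a=0$, such a diagonal is zero.

If the center of $Z_t^{[v]}$ is not positive, then its weight is at most $a$ by \eqref{eq:weight}, so this center is $O(\eta_t^{1-a})$. Since $\tr_B(Z_t)=0$, the positive centers in $B$ are $O(\eta_t^{1-a})$ as well.

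Now delete the center of $Z_t^{[w]}$. What remains has weight at most $a$, and its first $a$ checks are still $O(\eta_t^{1-a})$. Hence $Z_t^{[w]}=O(\eta_t^{1-a})$ and $\eta_t^a\sigma_{a,w}(Z_t)\to0$.

The count follows from $b\lfloor q_a/b\rfloor\ge q_a-(b-1)$.
\end{IEEEproof}

\section{From Matrix Codes to Embeddings}\label{sec:emb}
From now on, $k\ge2$, $r=k-1$ and $n\ge r$.

\subsection{Functionals and Obstructions}
A linear functional $z$ on $P_{4k}$ defines the form $H_z(f,g)=z(fg)$ on $P_{2k}$ and the $n\times n$ matrix $Y(z)=(z(x_ix_j))$.

Let $\fm=(x_0,\dots,x_{n-1})$ and $\cO=\R[x_0,\dots,x_{n-1}]/\fm^{2k+1}$. As a vector space, $\cO$ is identified with $P_{2k}$. A functional on $P_{4k}$ which vanishes on all monomials of degree greater than $2k$ is regarded as a functional on the local ring $\cO$.

\begin{definition}[Obstruction]
An obstruction is a pair $(\zeta,L)$, where $\zeta$ is a functional of norm one on $\cO$ and $L$ is a space of linear forms of codimension $r$, such that
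\[
\zeta(P_2)=0,\qquad\nu(H_\zeta)\le k,\qquad\zeta(L\cdot\cO)=0 .
\]
\end{definition}

The obstructions form a compact semialgebraic set. The next two lemmas explain how they arise.

\begin{lemma}[Separating Functionals]\label{lem:dual}
Let $\varepsilon_t\to0$, and assume that $P_1\subseteq V_t\subseteq P_{4k}$ is not $k$-neighborly on $Q_{\varepsilon_t}$. Then there are functionals $z_t$ of norm one on $P_{4k}$ with
\[
z_t(V_t)=0,\qquad\nu(H_{z_t})\le k,\qquad\nu(Y(z_t))\le r,
\]
and a subsequence of them converges to a functional $\zeta$ on $\cO$.
\end{lemma}
\begin{IEEEproof}
Let $X_t=\{y_1,\dots,y_k\}$ be a set for which $V_t$ fails. Let $S$ consist of the $f\in P_{4k}$ which vanish on $X_t$ together with their gradient. Let $K$ consist of the $f\in S$ which are positive on the closed cube outside $X_t$ and have a positive definite Hessian at each point of $X_t$.

The set $K$ is an open convex cone in $S$. It contains $G=\prod_j\|x-y_j\|^2$ and is disjoint from $V_t$. Hence some functional on $S$ is zero on $V_t\cap S$ and positive on $K$. Extend it to a functional $z_t$ on $P_{4k}$ which vanishes on $V_t$, and normalize it. If $f\in S$ is non-negative on the cube, then $f+\delta G\in K$ for all $\delta>0$, and so $z_t(f)\ge0$.

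In particular, $z_t(p^2)\ge0$ for all $p\in P_{2k}$ which vanish on $X_t$, and thus $\nu(H_{z_t})\le k$. The linear forms $\ell$ which are constant on $X_t$ have codimension at most $r$. For these, $z_t(\ell^2)=z_t((\ell-\ell(y_1))^2)\ge0$, since $z_t(P_1)=0$. Thus $\nu(Y(z_t))\le r$.

Let $z_t\to\zeta$. Write a monomial of degree in $[2k+1,4k]$ as $pp'h$, where $p$ and $p'$ have degree $k$. For $p=\prod_{j=1}^kx_{i_j}$, put $p_t=\prod_{j=1}^k(x_{i_j}-x_{i_j}(y_j))$, and define $p'_t$ likewise. Both polynomials vanish on $X_t$, and they converge to $p$ and $p'$. For large $t$, we have $|h|\le\varepsilon_t$ on the cube, so the two polynomials $\varepsilon_t(p_t^2+p_t'^2)\pm2p_tp'_th\in S$ are non-negative there. Hence $z_t(p_tp'_th)=O(\varepsilon_t)$ and $\zeta(pp'h)=0$.
\end{IEEEproof}

\begin{lemma}[Existence of an Obstruction]\label{lem:obs}
In Lemma~\ref{lem:dual}, assume also that $Y(z_t)/\varepsilon_t\to Y$. Then there is an obstruction $(\zeta,L)$ such that $Y$ is positive semidefinite on $L$.
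\end{lemma}
\begin{IEEEproof}
On $P_2$, we have $z_t=O(\varepsilon_t)$, so $\zeta(P_2)=0$. By (F1), $\nu(H_\zeta)\le k$. Let $L_0=P_1\cap\ker H_\zeta$. A polynomial with non-zero constant term is a unit of $\cO$, so $L_0$ consists of linear forms. Let $e$ be its codimension in $\R^n$. We claim that
\begin{equation}\label{eq:claim}
e+1+\nu(Y|_{L_0})\le k .
\end{equation}
By (F1), this yields a subspace $L\subseteq L_0$ of codimension $r$ in $\R^n$ on which $Y$ is positive semidefinite, as required.

Let $u_0,\dots,u_e$ be a basis of a complement of $L_0$ in $P_1$. Choose $g_0,\dots,g_e\in P_{2k}$ with $\zeta(u_ig_j)=\delta_{ij}$, and put $p_j=g_j-Mu_j$. The matrix with entries $\zeta(p_ip_j)=\zeta(g_ig_j)-2M\delta_{ij}$ is negative definite for a large constant $M$.

Let $W\subseteq L_0$ be a subspace on which $Y$ is negative definite. For each element $\ell$ of a basis of $W$ and for large $t$, there is a unique $\ell_t\in\ell+\spn(u_0,\dots,u_e)$ with $z_t(\ell_tg_j)=0$ for all $j$, and $\ell_t\to\ell$. Then
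\[
z_t(\ell_tp_j)=-Mz_t(\ell_tu_j)=O(\varepsilon_t),\qquad z_t(\ell_t\ell'_t)/\varepsilon_t\to Y(\ell,\ell') .
\]
Hence the Gram matrix of $H_{z_t}$ on the polynomials $p_j$ and $\varepsilon_t^{-1/2}\ell_t$ converges to a negative definite block diagonal matrix. For large $t$, it follows that $k\ge\nu(H_{z_t})\ge e+1+\dim W$. This proves \eqref{eq:claim}.
\end{IEEEproof}

\subsection{The Perturbation Construction}
\begin{construction}[Based on Perturbed Parity Checks]\label{con:V}
Let $\cB$ be a partition of $[0,2n-2]$, and let $U\subseteq P_{4k}$ be a subspace. For $a\in[0,r-1]$, $w\in[0,2n-2]$ and $B\in\cB$, let $\lambda_{a,w},\mu_B\in P_{2k}$ be given. Define $V(\tau,\varepsilon)$ as the span of $P_1$, of $U$, and of the polynomials
\[
\tau^{-w^2}\!\!\sum_{i+j=w,\ i\le j}\!\! i^a\,x_ix_j\;-\;\varepsilon\lambda_{a,w},\qquad\quad\sum_{i:\,2i\in B}\tau^{-4i^2}x_i^2\;-\;\varepsilon\mu_B .
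\]
\end{construction}

Counting these polynomials gives
\begin{equation}\label{eq:dim}
\dim V(\tau,\varepsilon)-1\le n+r(2n-1)+|\cB|+\dim U=(2k-1)n-r+|\cB|+\dim U .
\end{equation}

\begin{theorem}[Neighborliness of Construction~\ref{con:V}]\label{thm:crit}
Assume that there are no obstruction $(\zeta,L)$ and symmetric matrix $Z$ which satisfy
\begin{equation}\label{eq:system}
\zeta(U)=0,\qquad\nu(Z^{[w]})\le c_w(L),\qquad\sigma_{a,w}(Z)=\zeta(\lambda_{a,w}),\qquad\tr_B(Z)=\zeta(\mu_B)
\end{equation}
for all $a$, $w$ and $B$. Then, for every sufficiently small $\tau$ and all $\varepsilon$ sufficiently small in terms of $\tau$, the space $V(\tau,\varepsilon)$ is $k$-neighborly on $Q_\varepsilon$.
\end{theorem}
\begin{IEEEproof}
First fix $\tau$ as in Lemma~\ref{lem:code}, and assume that $V(\tau,\varepsilon_t)$ fails for a sequence $\varepsilon_t\to0$. Take $z_t\to\zeta$ from Lemma~\ref{lem:dual} and put $Y_t=Y(z_t)$. Since $z_t$ vanishes on $V(\tau,\varepsilon_t)$,
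\[
\sigma_{a,w}(\widehat Y_t)=\varepsilon_tz_t(\lambda_{a,w}),\qquad\tr_B(\widehat Y_t)=\varepsilon_tz_t(\mu_B).
\]
So all parity checks of $\cC_\tau(n,r)$ are $O(\varepsilon_t)$ at $Y_t$. By Lemma~\ref{lem:code}, these checks have no common zero on the compact set $\{Y:\|Y\|=1,\ \nu(Y)\le r\}$. Therefore $Y_t=O(\varepsilon_t)$, and we may assume that $Y_t/\varepsilon_t\to Y$. Lemma~\ref{lem:obs} provides an obstruction $(\zeta,L)$ such that $Y$ is positive semidefinite on $L$, and we have
\begin{equation}\label{eq:fixedtau}
\zeta(U)=0,\qquad\sigma_{a,w}(\widehat Y)=\zeta(\lambda_{a,w}),\qquad\tr_B(\widehat Y)=\zeta(\mu_B).
\end{equation}

If the theorem is false, such triples $(\zeta,L,Y)$ exist for a sequence of values $\tau\to0$. We may assume that the obstructions converge. Suppose that $\|\widehat Y\|\to\infty$ along a subsequence. Then $\widehat Y/\|\widehat Y\|$ has a non-zero limit point at which all $\sigma_{a,w}$ and the trace vanish. By Lemma~\ref{lem:sep} and (F4), this is impossible. Hence the matrices $\widehat Y$ have a limit point $Z$. By Lemma~\ref{lem:sep} and \eqref{eq:fixedtau}, it satisfies \eqref{eq:system} together with the limit obstruction, contrary to the assumption.
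\end{IEEEproof}

\section{Choosing the Perturbations}\label{sec:two}
\subsection{An Optimal Choice for Two Points}
For $k=2$, the perturbations can be written down. This case also illustrates the general argument.

\begin{theorem}[Embeddings for $k=2$]\label{thm:two}
For every $n\ge1$, we have $d(2,n)\le3n+1$.
\end{theorem}
\begin{IEEEproof}
Here $r=1$. In Construction~\ref{con:V}, let $\cB$ consist of the single set $B=[0,2n-2]$, and put
\[
U=\spn(x_0^3),\qquad\mu_B=-\sum_ix_i^4,\qquad\lambda_{0,w}=\begin{cases}x_{w+1}^3&\text{if }w\le n-2,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:dim} and Theorem~\ref{thm:crit}, it suffices to show that \eqref{eq:system} has no solution.

Suppose that $(\zeta,L,Z)$ is one. Let $v$ span $L^\perp$, and let $q$ be the pivot of $L$. The functional $\zeta$ factors through the map $\cO\to\R[s]/(s^5)$, $f\mapsto f(sv)$. It vanishes on $1,s,s^2$. Denote its values on $s^3$ and $s^4$ by $\beta_3$ and $\beta_4$.

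If $\beta_4<0$, then the form $H_\zeta$ on $\R[s]/(s^5)$ is non-degenerate, the plane $\spn(s^3,s^4)$ is isotropic, and $s^2$ is a negative vector orthogonal to this plane. This would give $\nu(H_\zeta)=3$. Hence $\beta_4\ge0$, and $\tr(Z)=-\beta_4\sum_iv_i^4\le0$. There are two kinds of diagonals:
\begin{itemize}
\item If $w<q$, then $\nu(Z^{[w]})=0$. By \eqref{eq:weight}, $Z^{[w]}$ is zero or has a positive center.
\item If $w\ge q$, then $\lambda_{0,w}$ vanishes on the line $L^\perp$, so $\sigma_{0,w}(Z)=0$. By (F4), the same conclusion holds.
\end{itemize}
It follows that $Z=0$ and $\beta_4=0$. Now \eqref{eq:system} gives $\beta_3v_i^3=0$ for every $i\in[0,n-1]$. Thus $\beta_3=0$ and $\zeta=0$, a contradiction.
\end{IEEEproof}

\subsection{A Generic Choice for All $k$}
For larger $k$, we count dimensions. The following bound does not depend on $n$. It is proved in the appendix.

\begin{lemma}[Dimension of the Set of Obstructions]\label{lem:count}
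For fixed $L$ and $\rho$, the set of all $\zeta$ such that $(\zeta,L)$ is an obstruction and $\rk H_\zeta=\rho$ has dimension at most $rk(\rho+2k)+k$.
\end{lemma}

\begin{lemma}[Generic Perturbations]\label{lem:generic}
Let $b\in[1,n]$ and $m=3k^3+r(b-1)$. There are polynomials $\lambda^*_{a,w}$, $\psi_1,\dots,\psi_m$ and $\varphi_0,\dots,\varphi_{k^2-1}$ in $P_{2k}$ such that no obstruction $(\zeta,L)$ has all of the following properties:
\begin{itemize}
\item[i)] $\zeta(\lambda^*_{a,w})=0$ whenever $w<b\lfloor q_a/b\rfloor$, where the $q_a$ are the pivots of $L$;
\item[ii)] $\zeta(\psi_j)=0$ for all $j$;
\item[iii)] the $\varphi_i$ span a space of dimension at most $k$ in $\cO/\ker H_\zeta$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Split the obstructions into finitely many semialgebraic classes, according to the pivots of $L$ and to $\rho=\rk H_\zeta$. By Lemma~\ref{lem:count} and (F3), such a class has dimension at most
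\[
D=|\cF|+rk(\rho+2k)+k .
\]
Fix an obstruction in the class. The three properties concern disjoint sets of polynomials. Since $\zeta$ is non-zero on $P_{2k}$, properties i) and ii) impose at least $|\cF|-r(b-1)+m=|\cF|+3k^3$ independent linear conditions. Property iii) says that a $\rho\times k^2$ matrix, which depends linearly and surjectively on the $\varphi_i$, has rank at most $k$. This has codimension $(k^2-k)(\rho-k)=rk(\rho-k)$ if $\rho\ge k$, and codimension zero otherwise. In both cases, the tuples of polynomials which satisfy i)--iii) have codimension at least
\[
|\cF|+3k^3+rk(\rho-k)=D+3k^2-k>D .
\]
By (F3), the union of these sets over the class has positive codimension. Any tuple outside the finitely many such unions is as required.
\end{IEEEproof}

\begin{theorem}[Embeddings for All $k$]\label{thm:main}
For all $k\ge2$ and $n\ge1$,
\[
d(k,n)\le(2k-1)n+2\sqrt{kn}+5k^3 .
\]
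\end{theorem}
\begin{IEEEproof}
For $n<r$, this follows from Theorem~\ref{thm:KW}. Let $n\ge r$ and $b=\lceil\sqrt{n/r}\,\rceil$, and take the polynomials of Lemma~\ref{lem:generic}.

By Lemma~\ref{lem:code}, there is a $\tau'$ such that every non-zero matrix in $\cC_{\tau'}(k^2,k)$ has more than $k$ negative eigenvalues. Apply the $k(2k^2-1)+1\le2k^3$ parity checks of this code to the matrix $(\varphi_i\varphi_j)$. Let $U\subseteq P_{4k}$ be spanned by the resulting polynomials and by $\psi_1,\dots,\psi_m$.

Every obstruction with $\zeta(U)=0$ has property ii). It also has property iii). Indeed, the matrix $(\zeta(\varphi_i\varphi_j))$ lies in $\cC_{\tau'}(k^2,k)$ and has at most $\nu(H_\zeta)\le k$ negative eigenvalues. So it is zero, and (F2) applies.

We use Construction~\ref{con:V} with this $U$ and with
\[
\cB=\cB_b,\qquad\mu_B=0,\qquad\lambda_{a,w}=\eta^{-a}\lambda^*_{a,w} .
\]
We claim that \eqref{eq:system} has no solution if $\eta>0$ is small. Otherwise, there are solutions $(\zeta_t,L_t,Z_t)$ for a sequence $\eta_t\to0$. We may assume that $(\zeta_t,L_t)$ converges to an obstruction $(\zeta,L)$, and then $\zeta(U)=0$. For large $t$,
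\[
\nu(Z_t^{[w]})\le c_w(L_t)\le c_w(L),\qquad\tr_B(Z_t)=0,\qquad\eta_t^a\sigma_{a,w}(Z_t)=\zeta_t(\lambda^*_{a,w})\to\zeta(\lambda^*_{a,w}).
\]
By Lemma~\ref{lem:ferrers}, the obstruction $(\zeta,L)$ has property i) as well. This contradicts Lemma~\ref{lem:generic} and proves the claim.

Theorem~\ref{thm:crit} and \eqref{eq:dim} now give
\[
d(k,n)\le(2k-1)n-r+\lceil n/b\rceil+r(b-1)+5k^3 .
\]
Finally, $\lceil n/b\rceil\le\sqrt{rn}+1$ and $r(b-1)\le\sqrt{rn}$.
\end{IEEEproof}

\section{Analysis of the Constructions}\label{sec:analysis}
Theorem~\ref{thm:two} improves on Theorem~\ref{thm:KW} for all $n\ge2$, and Theorem~\ref{thm:main} improves on it for all $k\ge3$ and $n\ge10k$. The comparison with the lower bound is as follows.

\begin{theorem}[Optimality]\label{thm:opt}
Let $n$ be a power of two.
\begin{itemize}
\item[1)] $d(2,n)=3n+1$.
\item[2)] If $k\ge2$ is a power of two, then
\[
(2k-1)n+1\le d(k,n)\le(2k-1)n+2\sqrt{kn}+5k^3 .
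\]
\item[3)] If $k\to\infty$ through arbitrary integers and $k=o(\sqrt n)$, then $d(k,n)=(2+o(1))kn$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Combine \eqref{eq:lower} with Theorems~\ref{thm:two} and~\ref{thm:main}. In 1) and 2), we have $\alpha(k)=1$. In 3), we have $\alpha(k)\le\log_2k+1=o(k)$ and $2\sqrt{kn}+5k^3=o(kn)$.
\end{IEEEproof}

For fixed $k\ge2$, with $n$ running through all integers, we obtain
\[
2k-\alpha(k)\le\limsup_{n\to\infty}\frac{d(k,n)}{n}\le2k-1 .
\]
So the coefficient $2k-1$ in Theorem~\ref{thm:main} cannot be lowered when $k$ is a power of two.

\section{Conclusion and Outlook}\label{sec:concl}
MDS codes on the diagonals of a symmetric matrix, with perturbed parity checks, give neighborly embeddings which meet the topological lower bound. For $n$ a power of two, they meet it exactly when $k=2$, and in the leading term when $k$ is any fixed power of two. The following questions are left open here:
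\begin{itemize}
\item Does $d(k,n)\le(2k-1)n+1$ hold for every fixed $k$ and all large $n$? The term $2\sqrt{kn}$ comes from the partition $\cB_b$, and the term $5k^3$ from Lemma~\ref{lem:count}.
\item What is the leading coefficient when $k$ is not a power of two? For $k=3$, it lies between $4$ and $5$.
\item Does $d(k,n)\le(2+o(1))kn$ remain true as $n\to\infty$ when $k$ is of order $\sqrt n$ or larger?
\item Can the generic polynomials of Lemma~\ref{lem:generic} be replaced by explicit ones, as for $k=2$?
\end{itemize}

\section*{Appendix}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:count}]
Since $\zeta(L\cdot\cO)=0$, we may regard $\zeta$ as a functional on
\[
A=\cO/L\cO\cong\R[s_1,\dots,s_r]/(s_1,\dots,s_r)^{2k+1} .
\]
This changes neither $\nu(H_\zeta)$ nor $\rk H_\zeta$. We write $\fm$ for the maximal ideal of $A$.

We first find an ideal $J$ of codimension $k$ with $\zeta(\fm J^2)=0$. Following \cite{EL}, let $I\supseteq\ker H_\zeta$ be maximal among the ideals with $\zeta(I^2)=0$, and let $J=\{f:\zeta(fI)=0\}$. Then $J$ is an ideal of codimension $\dim(I/\ker H_\zeta)$, which is at most $k$ by (F2).

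Suppose that $\fm J\not\subseteq I$. As $\fm$ is nilpotent, there is a largest $j\ge1$ with $\fm^jJ\not\subseteq I$. Then $(\fm^jJ)^2\subseteq(\fm^{j+1}J)J\subseteq IJ$. So $\zeta$ vanishes on the square of $I+\fm^jJ$, contrary to the maximality of $I$. Hence $\fm J\subseteq I$ and $\zeta(\fm J^2)=0$.

This property passes to smaller ideals. Any hyperplane of $J$ which contains $\fm J$ is an ideal, and $\dim A>k$. We may therefore shrink $J$ until its codimension is exactly $k$.

Choose monomials $f_1=1,f_2,\dots,f_k$ which form a basis of $A/J$; there are finitely many possible choices. For $i\in[1,r]$ and $j\in[1,k]$, there are real numbers $\gamma_{ijl}$ with
\[
g_{ij}=s_if_j-\sum_{l=1}^k\gamma_{ijl}f_l\in J .
\]
For any values of the $rk^2$ parameters $\gamma=(\gamma_{ijl})$, let $J_\gamma$ be the ideal generated by the $rk$ elements $g_{ij}$. In $A/J_\gamma$, the span of the $f_j$ contains $1$ and is closed under multiplication by each $s_i$. So $J_\gamma$ has codimension at most $k$. In particular, $J_\gamma=J$ for the parameters which come from $J$.

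Now fix the monomials and $\gamma$, and consider all $\zeta$ with $\zeta(\fm J_\gamma^2)=0$ and $\rk H_\zeta=\rho$. Modulo $\fm J_\gamma^2$, the ideal $J_\gamma^2$ is spanned by the products of two generators. Hence the restriction of $\zeta$ to $J_\gamma^2$ is determined by the symmetric $rk\times rk$ matrix $(\zeta(g_{ij}g_{i'j'}))$. This matrix has rank at most $\rho$, so it is a sum of $\rho$ terms $\pm uu^T$ and ranges over a set of dimension at most $rk\rho$.

The module $J_\gamma/J_\gamma^2$ has $rk$ generators over $A/J_\gamma$. Thus $J_\gamma^2$ has codimension at most $k+rk^2$, which bounds the dimension of the set of extensions of a functional from $J_\gamma^2$ to $A$. By (F3), the total dimension is at most
\[
rk^2+rk\rho+(k+rk^2)=rk(\rho+2k)+k .
\]
\end{IEEEproof}

\end{document}
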